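\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\title[Generalized Lawson surfaces via Fourier series]%
{Generalized Lawson tori and Klein bottles via Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\DeclareMathOperator{\Area}{Area}
\begin{document}
\begin{abstract}
We give a short proof of Penskoi's theorem on the generalized Lawson
tori and Klein bottles and the extremal spectral properties of their
metrics, including the case of the Lawson tau-surfaces. The main point
is to count the Laplace eigenvalues below $2$. We reduce this count to
a single Lam\'e operator whose matrix in the Fourier basis is diagonally
dominant. The triangle inequality then replaces the oscillation theory
and the theory of Lam\'e eigenvalues used in earlier proofs.
\end{abstract}
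\maketitle

\section{Introduction}

\subsection{The Lam\'e equation and Penskoi's theorem}

In trigonometric form, the Lam\'e equation of degree one reads
\begin{equation}\label{Lame}
(1-k^2\sin^2y)\varphi''-k^2\sin y\cos y\,\varphi'
+(h-2k^2\sin^2y)\varphi=0.
\end{equation}
For $h=1+k^2$, $1$, $k^2$ it is solved by $\sin y$, $\cos y$,
$\sqrt{1-k^2\sin^2y}$ respectively. In the paper~\cite{Penskoi2015}
Penskoi built minimal surfaces from the following multiples of these
solutions, where $k^2=\frac{b^2-a^2}{c^2-a^2}$:
\begin{gather*}
\tilde\varphi_1=\sqrt{\frac{b^2+c^2-a^2}{2(c^2-a^2)}}\,\sin y,\qquad
\tilde\varphi_2=\sqrt{\frac{a^2+c^2-b^2}{2(c^2-b^2)}}\,\cos y,\\
\tilde\varphi_3=\sqrt{\frac{c^2-a^2-b^2}{2(c^2-b^2)}}\,\sqrt{1-k^2\sin^2y}.
\end{gather*}
The areas of the surfaces involve the complete elliptic integrals
$$
K(k)=\int_0^{\pi/2}\frac{dy}{\sqrt{1-k^2\sin^2y}},\qquad
E(k)=\int_0^{\pi/2}\sqrt{1-k^2\sin^2y}\,dy,
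$$
in which $k^2<1$ may be negative. With $k$ as above, put
$$
S(a,b,c)=\frac{4\pi}{\sqrt{c^2-a^2}}
\left(2(c^2-a^2)E(k)-(c^2-a^2-b^2)K(k)\right).
$$

Our goal is a short proof of the following theorem. The functionals
$\Lambda_j$ and their extremal metrics are defined in
Section~\ref{extremal}.

\begin{Theorem}[Penskoi, \cite{Penskoi2015}]\label{main}
Suppose that
\begin{itemize}
\item[a)] $a,b,c\in\mathbb{Z}$ and $c^2>a^2+b^2$, or
\item[b)] $a,b\in\mathbb{Z}\setminus\{0\}$ and $c^2=a^2+b^2$.
\end{itemize}
Let $T_{a,b,c}$ be the image of the map
$F_{a,b,c}:\mathbb{R}^2\longrightarrow\mathbb{C}^3\cong\mathbb{R}^6$,
$$
F_{a,b,c}(x,y)=\left(e^{iax}\tilde\varphi_1(y),\,
e^{ibx}\tilde\varphi_2(y),\,e^{icx}\tilde\varphi_3(y)\right),
$$
and let $\tilde F_{a,b,c}$ be the induced map of
$\mathbb{R}^2/\mathcal{L}$, where $\mathcal{L}=(2\pi\mathbb{Z})^2$.

1) $F_{a,b,c}$ is an immersion into the unit sphere $\mathbb{S}^5$, and
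$T_{a,b,c}$ is a compact minimal surface there.

2) In case b), $T_{a,b,c}$ is the Lawson tau-surface $\tau_{a,b}$.
These surfaces are listed without repetition by the unordered pairs of
coprime $a,b\geqslant1$. For such a pair, $\tau_{a,b}$ is a torus if
$ab$ is odd and a Klein bottle if $ab$ is even.

3) For such a pair, the metric of $\tau_{a,b}$ is extremal for the
functional $\Lambda_j$ on the torus or the Klein bottle respectively,
where, with $[\cdot]$ the integer part,
$$
j=2\left[\frac{\sqrt{a^2+b^2}}{2}\right]+a+b-1,\qquad
\Lambda_j(\tau_{a,b})=8\pi aE\left(\frac{\sqrt{a^2-b^2}}{a}\right).
$$

4) In case a), multiplying $a,b,c$ by a positive integer does not change
$T_{a,b,c}$. Changing the sign of a parameter or interchanging $a$ and
$b$ gives an isometric surface. So one may assume that
$a,b,c\geqslant0$ and $\gcd(a,b,c)=1$, and disregard the order of $a$
and $b$.

5) Under these assumptions case a) splits into three subcases.
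\begin{itemize}
\item[I)] If $c$ is even and $a+b$ is odd, then $T_{a,b,c}$ is a Klein
bottle.
\item[II)] If $c$ is even and $a,b$ are odd, then $T_{a,b,c}$ is a torus.
\item[III)] Otherwise, i.e. if $c$ is odd, $T_{a,b,c}$ is a torus.
\end{itemize}
In I) and II) the map $\tilde F_{a,b,c}$ covers $T_{a,b,c}$ twice and
the area of $T_{a,b,c}$ is $\frac12S(a,b,c)$. In III) it is one-to-one
and the area is $S(a,b,c)$.

6) In these subcases the metric of $T_{a,b,c}$ is extremal for the
functional $\Lambda_j$ on the torus or the Klein bottle, with $j$ and
the value of the functional as follows:
$$
\begin{array}{c|ccc|c}
 & j\ \ (a,b>0) & j\ \ (a>b=0) & j\ \ (a=b=0) & \Lambda_j(T_{a,b,c})\\
\hline
\mathrm{I}   & a+b+c-3    & a+c-2    & - & S(a,b,c)\\
\mathrm{II}  & a+b+c-3    & -        & - & S(a,b,c)\\
\mathrm{III} & 2(a+b+c)-3 & 2(a+c)-2 & 1 & 2S(a,b,c)
\end{array}
$$
A dash marks a combination that does not occur.
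\end{Theorem}

As usual for Lawson surfaces, $T_{a,b,c}$ is understood as an immersed
surface. This means that $\tilde F_{a,b,c}$ is a covering
$\mathbb{R}^2/\mathcal{L}\to M$ followed by an immersion of $M$ that is
injective outside finitely many curves. The topological type, the
spectrum and the number of sheets refer to $M$. Statement 5) has to be
read in this way, since self-intersections do occur: for instance,
$F_{1,0,3}(x,0)$ has period $2\pi/3$.

\subsection{Minimal tori and Klein bottles in spheres}

The following surfaces go back to the paper~\cite{Lawson1970} by Lawson.

\begin{Definition}
The tau-surface $\tau_{a,b}$ is the image of the map
$$
\Psi_{a,b}:\mathbb{R}^2\longrightarrow\mathbb{S}^3\subset\mathbb{C}^2,
\qquad\Psi_{a,b}(x,y)=(e^{iax}\cos y,\,e^{ibx}\sin y).
$$
\end{Definition}

Penskoi's family also contains the tori $T_{a,b,a+b}$, whose spectral
properties were studied by Karpukhin in the paper~\cite{Karpukhin2015}.
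Causley showed in the paper~\cite{Causley2016} that, up to isometry, it
contains the bipolar Lawson surfaces as well. Their spectral properties
had been studied by Lapointe~\cite{Lapointe2008}.

We check minimality by the standard criterion. Throughout, $\Delta$ is
the non-negative Laplace-Beltrami operator.

\begin{Theorem}[Takahashi, \cite{Takahashi1966}]\label{takahashi}
An isometric immersion $F$ of a surface into the unit sphere
$\mathbb{S}^n\subset\mathbb{R}^{n+1}$ is minimal if and only if
$\Delta F=2F$.
\end{Theorem}

\subsection{Extremal metrics and the number $N(2)$}\label{extremal}

For a closed connected surface $M$ with a metric $g$, list the
eigenvalues of $\Delta$ with multiplicities as
$0=\lambda_0<\lambda_1\leqslant\lambda_2\leqslant\dots$ and put
$$
\Lambda_j(M,g)=\lambda_j\Area(M,g),\qquad
N(\lambda)=\#\{j\geqslant0\,|\,\lambda_j<\lambda\}.
$$

\begin{Definition}[\cite{Nadirashvili1996,ElSoufi-Ilias2008}]
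A metric $g_0$ is extremal for $\Lambda_j$ if, along every analytic
family of metrics $g_t$ through $g_0$, the two one-sided derivatives of
$\Lambda_j(M,g_t)$ at $t=0$ have non-positive product.
\end{Definition}

\begin{Theorem}[El Soufi, Ilias, \cite{ElSoufi-Ilias2008}]\label{ESI}
A minimal immersion of a closed surface into a unit sphere induces a
metric that is extremal for $\Lambda_j$ with $j=N(2)$.
\end{Theorem}

For such a metric $2$ is an eigenvalue by Theorem~\ref{takahashi}, so
\begin{equation}\label{value}
\Lambda_{N(2)}(M,g)=2\Area(M,g).
\end{equation}
Theorems~\ref{takahashi} and~\ref{ESI} are also the starting point
of~\cite{Penskoi2015}. They do not give the value of $N(2)$, and finding
it is the difficult part of Theorem~\ref{main}.

\subsection{Finding $N(2)$ via Fourier series}

The proof in~\cite{Penskoi2015} separates variables in
$\Delta\psi=\lambda\psi$. This gives one Sturm-Liouville problem for
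each frequency $l$, with eigenvalues $\lambda_i(l)$. The branches
$i=0,1,2$ are located by the oscillation theorem and monotonicity in
$l$. The other branches are excluded by the inequality $\lambda_3(0)>2$,
for which the papers~\cite{Penskoi2012,Karpukhin2015} are quoted.
Statement 3) and the details of the count on the quotients of
$\mathbb{R}^2/\mathcal{L}$ are also taken from~\cite{Penskoi2012}, where
the coexistence theory for the Magnus-Winkler-Ince equation is used.

The simplest version of this argument known to us is Karpukhin's, written
for $c=a+b$ in the paper~\cite{Karpukhin2015}. It derives
$\lambda_3(0)>2$ from the bound $h_3(k)>2$ for the fourth periodic
eigenvalue of~\eqref{Lame}. That bound rests on a result of Volkmer on
Lam\'e eigenvalues, a deformation in $k$ and an expansion in Legendre
polynomials at $k=1$. Recently Li~\cite{Li2026} treated the helicoidal
minimal tori in $\mathbb{S}^3$ outside the Lawson family. There $N(2)$ is
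viewed as the index of a quadratic form, which leads to a single Lam\'e
operator, and the count is done by Floquet theory with explicit Bloch
solutions.

We pass to a single operator in the same way as
in~\cite[Proposition~4.1]{Li2026}. This step is an instance of the
familiar conformal invariance of the index, cf.~\cite{Montiel-Ros1991}.
Then we expand an eigenfunction in a Fourier series in $y$. The resulting
three-term recurrence is classical, see the paper~\cite{Ince1940} by Ince
and~\cite[Chapter~7]{Magnus-Winkler1966}. Our observation is that at the
threshold $h=2$ its matrix is diagonally dominant by columns, so the
argument behind Gershgorin's theorem~\cite{Gershgorin1931} applies. We
have not seen this observation in earlier work.

As a result, $N(2)$ is the number of functions in an explicit list, and
the same list serves all cases of Theorem~\ref{main}. We need no
oscillation theory, no Floquet theory, no deformation of parameters and
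no special functions. Apart from Theorems~\ref{takahashi} and~\ref{ESI},
the only spectral facts we use are the spectral theorem and the min-max
principle for elliptic operators on closed manifolds.

\section{The Lam\'e operator in the Fourier basis}

Let $p,q$ be real numbers with $p>|q|$. Put
$$
\rho(y)=\sqrt{p+q\cos2y},\qquad
H\varphi=-\rho(\rho\varphi')'-2\rho^2\varphi.
$$
The operator $H$ is elliptic and symmetric in
$L^2(\mathbb{R}/2\pi\mathbb{Z},\,dy/\rho)$, so this space has an
orthogonal basis of smooth eigenfunctions of $H$. The functions $\sin y$,
$\cos y$ and $\rho$ are mutually orthogonal in it.

\begin{Proposition}\label{key}
One has
\begin{equation}\label{three}
H\sin y=-(p-q)\sin y,\quad H\cos y=-(p+q)\cos y,\quad H\rho=-2p\rho.
\end{equation}
Every eigenfunction of $H$ orthogonal to these three has eigenvalue
$\mu\geqslant2(p-|q|)>0$.
\end{Proposition}

\begin{proof}
Since $\rho\rho'=-q\sin2y$, we have
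$H\rho=(2q\cos2y-2\rho^2)\rho=-2p\rho$ and
$$
H\varphi=-(p+q\cos2y)(\varphi''+2\varphi)+q\sin2y\,\varphi'.
$$
Hence, with $s_n=(n-1)(n+2)$,
\begin{equation}\label{matrix}
He^{iny}=p(n^2-2)e^{iny}
+\frac q2\left(s_ne^{i(n+2)y}+s_{-n}e^{i(n-2)y}\right).
\end{equation}
In particular $He^{\pm iy}=-pe^{\pm iy}-qe^{\mp iy}$, which gives the rest
of~\eqref{three}. The diagonal dominance is the identity
\begin{equation}\label{dominance}
|s_n|+|s_{-n}|=s_n+s_{-n}=2(n^2-2)\qquad\text{for }|n|\geqslant2.
\end{equation}

Let $\varphi=\sum u_ne^{iny}$ be an eigenfunction with eigenvalue $\mu$
orthogonal to $\sin y$, $\cos y$ and $\rho$. Orthogonality to $\rho$ means
$\int_0^{2\pi}\varphi\,dy=0$, i.e. $u_0=0$. Since $\varphi$ is not a
combination of $\sin y$ and $\cos y$, some $u_n$ with $|n|\geqslant2$ is
nonzero. By~\eqref{matrix},
$$
\left(p(n^2-2)-\mu\right)u_n
=-\frac q2\left(s_{n-2}u_{n-2}+s_{-n-2}u_{n+2}\right).
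$$
Take absolute values and sum over $|n|\geqslant2$. All sums converge
because $\varphi$ is smooth. On the right, $u_0$ vanishes and $u_{\pm1}$
occur only with the factor $s_1=0$. Any other $u_m$ occurs at most once
with the factor $s_m$ and at most once with the factor $s_{-m}$. Thus
\eqref{dominance} gives
$$
\sum_{|n|\geqslant2}\left(p(n^2-2)-\mu\right)|u_n|
\leqslant|q|\sum_{|n|\geqslant2}(n^2-2)|u_n|.
$$
Therefore
$$
\mu\sum_{|n|\geqslant2}|u_n|
\geqslant(p-|q|)\sum_{|n|\geqslant2}(n^2-2)|u_n|
\geqslant2(p-|q|)\sum_{|n|\geqslant2}|u_n|,
$$
and the last sum is positive.
\end{proof}

For comparison with earlier work, take $\rho^2=1-k^2\sin^2y$ with
$0\leqslant k<1$. Then $H\varphi=\mu\varphi$ is equation~\eqref{Lame} with
$h=\mu+2$, and Proposition~\ref{key} sharpens the bound $h_3(k)>2$ to
$h_3(k)\geqslant4-2k^2$.

\section{Proof of Theorem~\ref{main}}

Put
$$
\alpha=c^2-a^2,\qquad\beta=c^2-b^2,\qquad Q=c^2-a^2-b^2.
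$$
In both cases a) and b) we have $\alpha,\beta>0$, $Q\geqslant0$ and
$\alpha+\beta=c^2+Q$. We use $\rho$ and $H$ with
$p=\frac12(\alpha+\beta)$ and $q=\frac12(\alpha-\beta)$, so that $p>|q|$
and $\rho^2=\alpha\cos^2y+\beta\sin^2y$. The map $F=F_{a,b,c}$ becomes
\begin{equation}\label{F}
F=\left(\sqrt{1-\tfrac{Q}{2\alpha}}\;e^{iax}\sin y,\ \
\sqrt{1-\tfrac{Q}{2\beta}}\;e^{ibx}\cos y,\ \
\sqrt{\tfrac{Q}{2\alpha\beta}}\;e^{icx}\rho(y)\right).
\end{equation}
It is $\mathcal{L}$-periodic, since the last coordinate vanishes whenever
$c$ is not an integer.

\subsection*{Minimality}
Let $P=\rho^2-\frac Q2=\frac12\left(c^2+(b^2-a^2)\cos2y\right)>0$ and
$$
L=-\partial_x^2+H+Q=-\partial_x^2-(\rho\,\partial_y)^2-2P.
$$
By~\eqref{three}, the operator $L$ multiplies
\begin{equation}\label{L-eigen}
e^{ilx}\sin y,\ \ e^{ilx}\cos y,\ \ e^{ilx}\rho
\qquad\text{by}\qquad l^2-a^2,\ \ l^2-b^2,\ \ l^2-c^2
\end{equation}
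respectively. Hence $LF=0$. From~\eqref{F} we read off that $|F|^2=1$,
that $F_x$ and $F_y$ are orthogonal in $\mathbb{R}^6$, and that
$$
c^2|F|^2-|F_x|^2=\alpha\sin^2y+\beta\cos^2y-\tfrac Q2
=\alpha+\beta-\rho^2-\tfrac Q2=c^2-P.
$$
So $|F_x|^2=P$. Applying $\partial_x^2+(\rho\,\partial_y)^2$ to $|F|^2=1$
and using $LF=0$, we get $|F_x|^2+\rho^2|F_y|^2=2P$. Thus $F$ is an
immersion into $\mathbb{S}^5$, and for the induced metric
\begin{equation}\label{metric}
g=P\left(dx^2+\frac{dy^2}{\rho^2}\right),\qquad
dA=P\,\frac{dx\,dy}{\rho},\qquad L=P(\Delta-2).
\end{equation}
Now $LF=0$ says that $\Delta F=2F$, and Theorem~\ref{takahashi} gives
statement 1).

\subsection*{Changes of parameters}
For a positive integer $d$ we have $F_{da,db,dc}(x,y)=F_{a,b,c}(d\cdot x,y)$.
Changing the sign of a parameter conjugates one complex coordinate.
By~\eqref{F}, the vector $F_{b,a,c}(x,\frac\pi2-y)$ is $F_{a,b,c}(x,y)$
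with the first two coordinates interchanged. This proves statement 4),
and the same identities hold in case b). From now on $a,b,c\geqslant0$,
with $\gcd(a,b,c)=1$ in case a) and $\gcd(a,b)=1$ in case b).

In case b) we have $Q=0$ and $F(x,\frac\pi2-y)=(\Psi_{a,b}(x,y),0)$, so
$T_{a,b,c}=\tau_{a,b}$. Here $g=\rho^2dx^2+dy^2$ with
$\rho^2=b^2\cos^2y+a^2\sin^2y$, and the Gaussian curvature is
$-\rho''/\rho=1-a^2b^2/\rho^4$. Its minimum $1-\max(a/b,b/a)^2$ determines
the unordered coprime pair $\{a,b\}$. Hence different pairs give
non-isometric surfaces.

\subsection*{Topology and area}
Define an involution of $\mathbb{R}^2/\mathcal{L}$ by
$$
\Phi(x,y)=(x+\pi,y^*),\qquad
\sin y^*=(-1)^a\sin y,\quad\cos y^*=(-1)^b\cos y.
$$
It has no fixed points, and it preserves $\rho$ and the first two
coordinates of $F$. So $F\circ\Phi=F$ in case b) and in subcases I), II),
but not in subcase III). Let $M$ be the torus $\mathbb{R}^2/\mathcal{L}$
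in subcase III), and its quotient by $\Phi$ otherwise. Then $F$ descends
to an immersion of $M$.

This immersion is injective outside the curves $\sin2y=0$. Indeed, let
$F(x+t,\tilde y)=F(x,y)$ with $\sin2y\ne0$. By~\eqref{F} the numbers
$e^{iat}$ and $e^{ibt}$ are real, hence equal to $\pm1$, and in case a)
also $e^{ict}=1$. Coprimality gives $e^{it}=\pm1$. If $e^{it}=1$, the
first two coordinates show that the two points coincide modulo
$\mathcal{L}$. If $e^{it}=-1$, they show that the two points are exchanged
by $\Phi$, and in case a) the equality $e^{ict}=1$ forces $c$ to be even.

The quotient of a torus by $\Phi$ is a torus if $\Phi$ preserves
orientation, i.e. if $a+b$ is even, and a Klein bottle otherwise. Whenever
we take this quotient, $a$ and $b$ are not both even. Finally,
$\rho=\sqrt\alpha\sqrt{1-k^2\sin^2y}$, so by~\eqref{metric} the area of
$\mathbb{R}^2/\mathcal{L}$ is
\begin{equation}\label{area}
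8\pi\int_0^{\pi/2}\left(\rho-\frac{Q}{2\rho}\right)dy
=\frac{4\pi}{\sqrt\alpha}\left(2\alpha E(k)-QK(k)\right)=S(a,b,c).
\end{equation}
This proves statements 2) and 5).

By~\eqref{value}, $\Lambda_{N(2)}(M,g)$ equals $2S(a,b,c)$ in subcase III)
and $S(a,b,c)$ otherwise. In case b) the substitution
$y\mapsto\frac\pi2-y$ in~\eqref{area} gives
$S(a,b,c)=8\pi aE(\sqrt{a^2-b^2}/a)$. In view of Theorem~\ref{ESI}, it
remains to show that $N(2)$ is the number $j$ in statements 3) and 6).

\subsection*{The number $N(2)$}
By~\eqref{metric}, for every $\psi\in C^\infty(M)$,
$$
\int_M\bar\psi\,(\Delta-2)\psi\,dA
=\int_M\bar\psi\,L\psi\,\frac{dx\,dy}{\rho}.
$$
The operators $\Delta-2$ and $L$ are elliptic and symmetric for the
respective measures. By the min-max principle, the number of negative
eigenvalues of either one is the largest dimension of a subspace on which
this common form is negative definite. Hence $N(2)$ is the number of
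negative eigenvalues of $L$ on $M$.

Complete $\sin y$, $\cos y$, $\rho$ to an orthogonal eigenbasis
$\{\varphi_m\}$ of $H$, with eigenvalues $\mu_m$. The products
$e^{ilx}\varphi_m(y)$, $l\in\mathbb{Z}$, form an eigenbasis of $L$ on
$\mathbb{R}^2/\mathcal{L}$, with eigenvalues $l^2+\mu_m+Q$. Since
$Q\geqslant0$, Proposition~\ref{key} and~\eqref{L-eigen} show that the
products with negative eigenvalue are exactly
\begin{equation}\label{list}
e^{ilx}\sin y\ \ (|l|<a),\qquad e^{ilx}\cos y\ \ (|l|<b),\qquad
e^{ilx}\rho\ \ (|l|<c).
\end{equation}

Write $r_+=\max(r,0)$. In subcase III) all these are functions on $M$, so
$$
N(2)=(2a-1)_++(2b-1)_++2c-1.
$$
This is the last row of the table, since $a=b=0$ forces $c=1$.

In the other cases we keep the $\Phi$-invariant functions. The involution
multiplies the functions~\eqref{list} by $(-1)^{l+a}$, $(-1)^{l+b}$ and
$(-1)^l$ respectively, so
$$
N(2)=(a-1)_++(b-1)_++\#\{l\in2\mathbb{Z}\,|\,|l|<c\}.
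$$
In subcases I) and II) the number $c$ is even and the last term is $c-1$.
This gives the first two rows of the table and proves statement 6).
In case b) the number $c^2=a^2+b^2$ is not divisible by $4$, because $a$
and $b$ are coprime. So $c$ is not an even integer and the last term is
$2[c/2]+1$. Hence $N(2)=2[c/2]+a+b-1$, which proves statement 3) and
completes the proof of Theorem~\ref{main}. $\Box$

\section{The eigenvalue $2$ and the Klein bottle $T_{1,0,2}$}

The same eigenbasis also describes the eigenspace of the extremal
eigenvalue.

\begin{Proposition}
On every surface $T_{a,b,c}$ the eigenspace of $\Delta$ with eigenvalue
$2$ is spanned by the coordinate functions of $\mathbb{R}^6$.
\end{Proposition}

\begin{proof}
This eigenspace is the kernel of $L$ on $M$. By Proposition~\ref{key}
and~\eqref{L-eigen}, the kernel of $L$ on $\mathbb{R}^2/\mathcal{L}$ is
spanned by $e^{\pm iax}\sin y$, $e^{\pm ibx}\cos y$ and, if $c$ is an
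integer, $e^{\pm icx}\rho$. In case a) these span the same space as the
coordinate functions. In case b) an integer $c$ is odd, so the last pair
changes sign under $\Phi$ and contributes nothing on $M$.
\end{proof}

As an example, take $(a,b,c)=(1,0,2)$. Then $\rho=\sqrt{3+\sin^2y}$ and
$\Phi(x,y)=(x+\pi,-y)$. The list~\eqref{list} consists of $\sin y$, $\rho$
and $e^{\pm ix}\rho$, and only $\rho$ is invariant. So on the Klein bottle
$T_{1,0,2}$ we have $\lambda_1=2$, with multiplicity five. As observed
in~\cite{Penskoi2015}, its metric is the $\Lambda_1$-extremal metric found
by Jakobson, Nadirashvili and Polterovich in the paper~\cite{JNP2006}.

\end{document}
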